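\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\ov}{\overline}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}

\title{Left $3$-Engel elements and a logarithmic rank bound \\ for the Engel and Burnside problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent We show that an $n$-Engel group, or a group of prime power exponent $n$, is locally nilpotent as soon as its subgroups on $36\lceil\log_{2}n\rceil+2$ generators are nilpotent. We also show that an element of any group lies in the Hirsch-Plotkin radical if every $4j+2$ of its conjugates generate a nilpotent subgroup of class less than $2^{j+1}$.
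\end{abstract}

\vspace{0.16cm}
\noindent{\footnotesize 2010 Mathematics Subject Classification: 20F45, 20F50, 20E10}
\vspace{0.16cm}

\section{Introduction}

For elements $x,a$ of a group $G$ put $[x,_{0}a]=x$ and $[x,_{i+1}a]=[[x,_{i}a],a]$. One calls $a$ a left Engel element if every $x\in G$ satisfies $[x,_{n}a]=1$ for some $n$, and a left $n$-Engel element if the same $n$ serves for all $x$. The group is $n$-Engel if all its elements are left $n$-Engel. The Hirsch-Plotkin radical $HP(G)$, the largest locally nilpotent normal subgroup of $G$, consists of left Engel elements. Whether it contains all the left $3$-Engel elements is unknown. Jabara and Traustason \cite{JT} proved that it contains those of odd order. Hadjievangelou and Traustason \cite{HT} extended this to the {\it strong} left $3$-Engel elements, which are the elements $a$ such that, for all $g,h\in G$,
$$\langle a,a^{g}\rangle\mbox{ has class at most }2\quad\mbox{and}\quad\langle a,a^{g},a^{h}\rangle\mbox{ has class at most }3.$$
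The example of Noce, Tracey and Traustason \cite{NTT} shows that the normal closure of a left $3$-Engel element can fail to be nilpotent, so local nilpotence is the most that one can ask for. \\ \\
Much of the interest in these elements comes from two older questions: for which $n$ is every $n$-Engel group locally nilpotent, and for which $n$ is every group of exponent $n$ locally finite? The first has a positive answer for $n\leq 4$ (see \cite{HV}). Each question concerns groups of all finite ranks, and one would like to know how many generators really matter. For exponent $5$ three suffice, by a theorem of Vaughan-Lee that was reproved by means of left $3$-Engel elements in \cite{T5}. In the absence of a law no number suffices, as Golod's groups show \cite{Go}. \\ \\
Very recently Ren and Yue \cite{RY} proved that for every $n$ there is an $r(n)$ such that a group of exponent $n$ is locally finite whenever its $r(n)$-generator subgroups are finite. Their main step is to find strong left $3$-Engel elements in locally finite groups of prime power exponent. The bound $r(n)$ is then extracted with the completeness theorem of first order logic, and it is computable but not explicit. \\ \\
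In this paper we show that for prime powers $n$ one can take
$$r(n)=36\lceil\log_{2}n\rceil+2,$$
and that the same number of generators decides whether an $n$-Engel group is locally nilpotent (Theorem \ref{main}). In particular the locally nilpotent $n$-Engel groups form a finitely based variety. We then turn to single elements. In the example of \cite{NTT} the class of the subgroup generated by $r$ conjugates grows linearly with $r$. We show that in any group linear growth, and even exponential growth at a small rate, forces the element into the Hirsch-Plotkin radical (Theorem \ref{single}). These results do not settle the question on left $3$-Engel elements, which remains open for involutions. \\ \\
The plan of Section 2 is taken from \cite{RY}. The action on abelian subgroups, the central word, the doubling of arrays, the argument of Lemma \ref{fix} and the calculations with elements of square zero are all due to Ren and Yue. We make three changes. Local finiteness is removed, each step being carried out inside one subgroup of controlled rank. Arrays are altered only by moves that cost a single generator, however many rows there are, and this is the source of the logarithm. Finally we work over ${\mathbb Z}$, which brings in Engel groups with elements of infinite order. As the hypotheses differ from those of \cite{RY} throughout, we give all the proofs. The following results will be quoted.
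\begin{enumerate}
\item[(F1)] A strong left $3$-Engel element of a group $G$ lies in $HP(G)$ \cite[Theorem 1.2]{HT}.
\item[(F2)] Let $\rho(G)$ be the last term of the transfinite upper Hirsch-Plotkin series of $G$, so that $HP(G/\rho(G))=1$. Every left Engel element of $G$ that lies in $\rho(G)$ lies in $HP(G)$. This is Plotkin's theorem on radical groups, see \cite[Chapter 7]{Ro}.
\item[(F3)] A nilpotent $m$-generator group that is $n$-Engel, or has prime power exponent $n$, has class bounded in terms of $m$ and $n$. For the exponent this is Zel'manov's theorem \cite{Z1,Z2}. For the Engel law it follows from Wilson's theorem \cite{W} that finitely generated residually finite $n$-Engel groups are nilpotent, applied to the largest residually nilpotent $m$-generator $n$-Engel group.
\end{enumerate}

\section{Finding a strong left $3$-Engel element when the subgroups of logarithmic rank are nilpotent}

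We write $x^{g}=g^{-1}xg$ and $[x,y]=x^{-1}x^{y}$, and commutators are left normed. Fix $n\geq 2$ and put
$$k=\lceil\log_{2}n\rceil,\qquad m=18k+1,\qquad d=36k+2.$$
Until we reach Theorem \ref{main}, $G$ is a non-trivial group with the following properties.
\begin{enumerate}
\item[(a)] Either $G$ is $n$-Engel, or $n$ is a power of a prime $p$ and $G$ has exponent dividing $n$. We fix one of these two cases.
\item[(b)] Every subgroup of $G$ generated by at most $d$ elements is nilpotent.
\item[(c)] $G$ has no non-trivial strong left $3$-Engel element.
\end{enumerate}
We are going to see that no such group exists. Notice that, by (c), no non-trivial element of $G$ commutes with all its conjugates. \\ \\
Call a subgroup of $G$ {\it admissible} if it is abelian and, in the second case of (a), has exponent dividing $p$. For $F\leq G$ let $\cE(F)$ be the set of admissible subgroups of $G$ that are normalised by $F$. They need not be contained in $F$. Each $V\in\cE(F)$ is a right ${\mathbb Z}F$-module under conjugation, and in additive notation $v(x-1)=[v,x]$. In both cases of (a) we have
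\begin{equation}\label{nil}
V(x-1)^{n}=0\qquad (V\in\cE(F),\ x\in F).
\end{equation}
In the second case this is because $(x-1)^{n}\equiv x^{n}-1$ modulo $p$. Let $R_{F}$ be the quotient of ${\mathbb Z}F$ by the ideal of those elements that annihilate every $V\in\cE(F)$. We use the same letter for an element $x\in F$ and its image in $R_{F}$, and we put $\ov{x}=x-1\in R_{F}$.

\begin{lemm}\label{faith}
If $F$ is generated by at most $d-1$ elements, then $F$ embeds in the group of units of $R_{F}$.
\end{lemm}
{\bf Proof}\ \ Suppose not. As $F$ is nilpotent, the kernel contains an element $a\neq 1$ of $Z(F)$, and we can choose it so that $\langle a\rangle$ is admissible. There is some $g_{0}\in G$ with $[a,a^{g_{0}}]\neq 1$, and $E=\langle F,g_{0}\rangle$ is nilpotent. Take $s$ maximal such that $\gamma_{s}(E)$ contains an element $g$ with $[a,a^{g}]\neq 1$. For $f\in F$ we have $[f,g^{-1}]\in\gamma_{s+1}(E)$, so $a$ commutes with
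$$a^{[f,g^{-1}]}=a^{gfg^{-1}}.$$
Thus $a^{g}$ commutes with $a^{gf}$ for all $f\in F$. It follows that $V=\langle a^{gf}:f\in F\rangle$ belongs to $\cE(F)$. But $a$ does not centralise $V$, a contradiction. $\Box$ \\ \\
For units $x,y$ of any ring we have
\begin{equation}\label{comm}
[x,y]-1=x^{-1}y^{-1}\big((x-1)(y-1)-(y-1)(x-1)\big).
\end{equation}
In particular
\begin{equation}\label{comm2}
[1+X,1+Y]=1+XY-YX\qquad\mbox{if }X^{2}=Y^{2}=XYX=YXY=0.
\end{equation}
The next lemma is how we shall recognise strong left $3$-Engel elements.

\begin{lemm}\label{crit}
Let $F$ be generated by at most $d-1$ elements. Suppose that $u\in F$ satisfies $\ov{u}^{2}=0$ and $\ov{u}\;\ov{u^{f}}\;\ov{u}=0$ for all $f\in F$. Then any two $F$-conjugates of $u$ generate a group of class at most $2$, and any three generate a group of class at most $3$.
\end{lemm}
{\bf Proof}\ \ By Lemma \ref{faith} we can calculate in $R_{F}$. Let $X,Y,Z$ be any elements of the set $\{\ov{u^{f}}:f\in F\}$. Conjugating the hypothesis gives $X^{2}=XYX=0$. The set also contains $(1-Z)Y(1+Z)$, and expanding $X(1-Z)Y(1+Z)X=0$ gives
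\begin{equation}\label{swap}
XYZX=XZYX.
\end{equation}
By (\ref{comm2}), $[1+X,1+Y]=1+W$ where $W=XY-YX$. As $X$ and $Y$ annihilate $W$ on both sides, the first assertion follows, and $W^{2}=0$. By (\ref{swap}) we have $ZWZ=0$, and
$$WZW=XYZXY+YXZYX=XZYXY+YZXYX=0.$$
Hence $[1+X,1+Y,1+Z]=1+\Lambda$ where $\Lambda=WZ-ZW$. Now $\Lambda Z=Z\Lambda=0$ and
$$\Lambda X=XYZX=XZYX=X\Lambda.$$
Interchanging $X$ and $Y$ only changes the sign of $\Lambda$, so $\Lambda$ commutes with $Y$ too. Therefore every commutator of weight $3$ in $1+X,1+Y,1+Z$ is central in the group that they generate. $\Box$ \\ \\
By (b) and (F3) there is a largest class $c$ among the $m$-generator subgroups of $G$, and $c\geq 2$ as $G$ is not abelian. Choose $p_{1},\ldots,p_{m}\in G$ that generate a subgroup of class $c$, and a commutator $w=[x_{j_{1}},\ldots,x_{j_{c}}]$ in variables $x_{1},\ldots,x_{m}$ with $w(p_{1},\ldots,p_{m})\neq 1$. By the choice of $c$,
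\begin{equation}\label{central}
w(b_{1},\ldots,b_{m})\mbox{ commutes with }b_{1},\ldots,b_{m},\mbox{ for all }b_{1},\ldots,b_{m}\in G.
\end{equation}
By an {\it array} we mean a matrix with entries in $G$ that has $m$ columns and $2^{i}$ rows, for some $i\geq 0$. Its {\it value} is defined recursively. The value of a single row is the value of $w$ on that row. The value of a larger array is $[a_{1},a_{2}]$, where $a_{1}$ and $a_{2}$ are the values of its upper and lower halves. A column is {\it constant} if all its entries are equal.

\begin{lemm}\label{depth}
Let $a$ be the value of an array with $2^{i}$ rows and with entries in $F$. Suppose that the array has a constant column, with entry $x$. Then $a$ commutes with $x$, and $V(a-1)\subseteq V(x-1)^{2^{i}}$ for all $V\in\cE(F)$.
\end{lemm}
{\bf Proof}\ \ The first assertion follows from (\ref{central}). For the second we use induction on $i$. Let $i=0$ and $v\in V$, and replace the given entry $x$ by $xv$. As $V$ is normal in $FV$, the new value is $au$ for some $u\in V$. By (\ref{central}) we have $(au)(xv)=(xv)(au)$, and so $u^{x}v=v^{a}u$. In additive notation this reads $v(a-1)=u(x-1)$. \\ \\
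Now let $i\geq 1$ and $a=[a_{1},a_{2}]$. As $a_{2}$ commutes with $x$, the induction hypothesis gives
$$V(a_{1}-1)(a_{2}-1)\subseteq V(x-1)^{2^{i-1}}(a_{2}-1)=V(a_{2}-1)(x-1)^{2^{i-1}}\subseteq V(x-1)^{2^{i}}.$$
The same holds with $a_{1}$ and $a_{2}$ interchanged, and (\ref{comm}) finishes the proof. $\Box$ \\ \\
A {\it move} on an array consists in choosing one column and one element $h\in G$, and then either multiplying all entries of that column on the right by $h$, or conjugating them all by $h$. Let $\cL_{j}(\cA)$ be the set of values of the arrays that can be obtained from $\cA$ by at most $j$ moves.

\begin{prop}\label{family}
There is an array $\cA$ such that \\
(i) the value of $\cA$ is non-trivial; \\
(ii) its entries lie in a subgroup $F_{0}$ generated by at most $36k-17$ elements; \\
(iii) it has at least $19$ constant columns; \\
(iv) any two elements of $\cL_{9}(\cA)$ commute.
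\end{prop}
{\bf Proof}\ \ We construct arrays $\cA_{0},\cA_{1},\ldots$ with non-trivial values, where $\cA_{i}$ has $2^{i}$ rows, has at least $m-18i$ constant columns, and has its entries in a subgroup generated by at most $m+18i$ elements. Let $\cA_{0}=(p_{1},\ldots,p_{m})$. If two elements of $\cL_{9}(\cA_{i})$ fail to commute, we obtain $\cA_{i+1}$ by placing the two corresponding arrays one above the other. At most $18$ moves were made in all. So at most $18$ generators are added, and at most $18$ columns cease to be constant. \\ \\
Suppose that we reach $\cA_{k}$, with value $a$. It still has a constant column, and its entries lie in a subgroup $F$ generated by at most $m+18k=d-1$ elements. As $2^{k}\geq n$, Lemma \ref{depth} and (\ref{nil}) show that $\ov{a}=0$ in $R_{F}$. Then $a=1$ by Lemma \ref{faith}, a contradiction. So the construction stops at some $\cA_{i}$ with $i\leq k-1$, and this array has the required properties. $\Box$ \\ \\
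From now on $\cA$ and $F_{0}$ are fixed, and $z\neq 1$ is the value of $\cA$.

\begin{lemm}\label{tangent}
(i) Let $x$ be the value of an array with entries in $F$, and let $v\in V\in\cE(F)$. If $x_{j}$ is the value obtained after conjugating the $j$-th column by $v$, then
$$[x,v]=\prod_{j=1}^{m}x^{-1}x_{j}.$$
(ii) Let $x,y$ be the values of two arrays with entries in $F$, each obtained from $\cA$ by at most $8$ moves. Then $\ov{x}\,\ov{y}=0$ in $R_{F}$.
\end{lemm}
{\bf Proof}\ \ (i) Multiply each entry $b_{e}$ of the array on the right by an element $v_{e}\in V$, and write the new value as $xu$. Collecting the elements of $V$ to the right shows that $u\in V$ and, as $V$ is abelian, that $u$ depends additively on the tuple $(v_{e})$. Taking $v_{e}=[b_{e},v]$ for all $e$ gives the value $x^{v}$. This tuple is the sum of its restrictions to the $m$ columns, and these give the values $x_{j}$. \\ \\
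(ii) Let $v\in V\in\cE(F)$. The elements $x,x_{1},\ldots,x_{m}$ and $y$ all lie in $\cL_{9}(\cA)$. By (i) and Proposition \ref{family}, $[x,v]$ commutes with $y$. That is, $v(x-1)(y-1)=0$. $\Box$ \\ \\
Our next aim is to show that certain longer products vanish in $R_{F}$. The following lemma on nilpotent groups prepares for this.

\begin{lemm}\label{fix}
Let $K_{1},\ldots,K_{l}$ be subgroups of a nilpotent group $F$, and put $K=K_{1}\times\cdots\times K_{l}$. For each $i$ let $Z_{i}:K\rightarrow K_{i}$ be a map whose image generates $K_{i}$. Suppose that, for all $s\geq 1$, the elements $Z_{i}(t)$ and $Z_{i}(t')$ agree modulo $\gamma_{s+1}(F)$ whenever $t$ and $t'$ agree in every coordinate modulo $\gamma_{s}(F)$. Let $P$ be a map from $K$ to an abelian group that is a homomorphism in each variable and satisfies
$$P(t_{1},\ldots,t_{i-1},Z_{i}(t),t_{i+1},\ldots,t_{l})=0$$
for all $i$ and all $t=(t_{1},\ldots,t_{l})\in K$. Then $P=0$.
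\end{lemm}
{\bf Proof}\ \ Suppose $P\neq 0$. We fix the variables of $P$ one at a time, in such a way that the resulting map $Q$ of the free variables is non-zero and has the following property.
\begin{quote}
$(*)$ For every free position $i$ and every $t\in K$, the map $Q$ vanishes when we put $Z_{i}(t)$ in position $i$ and $t_{j}$ in each other free position $j$.
\end{quote}
Here the coordinates of $t$ at the fixed positions are arbitrary. At the start $Q=P$. Suppose that at least two positions are free. Take $s$ maximal such that $Q$ has a non-zero value in which some free variable lies in $\gamma_{s}(F)$, say the element $v$ in position $r$. We fix position $r$ to be $v$, and the new map is then non-zero. \\ \\
To check $(*)$, let $i\neq r$ be free and let $t\in K$. Let $t'$ be obtained from $t$ by replacing $t_{r}$ with $t_{r}v$. Write $B(\alpha,\beta)$ for the value of $Q$ with $\alpha$ in position $r$, $\beta$ in position $i$, and $t_{j}$ in each other free position $j$. By $(*)$ for $Q$,
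\begin{align*}
0&=B(t_{r}v,Z_{i}(t'))-B(t_{r},Z_{i}(t))\\
&=B(v,Z_{i}(t))+B(t_{r}v,Z_{i}(t)^{-1}Z_{i}(t')).
\end{align*}
As $Z_{i}(t)^{-1}Z_{i}(t')\in K_{i}\cap\gamma_{s+1}(F)$, the last term is zero by the choice of $s$. Thus $B(v,Z_{i}(t))=0$, which is $(*)$ for the new map. \\ \\
When a single position $i$ is left, we have a non-zero homomorphism on $K_{i}$ that vanishes on the image of $Z_{i}$. This is impossible. $\Box$

\begin{prop}\label{vanish}
Let $\cA'$ be obtained from $\cA$ by at most one move, and let $z'$ be its value. Let $F$ be a nilpotent subgroup of $G$ containing the entries of $\cA$ and $\cA'$. Let $y_{1},\ldots,y_{l}\in\{z,z'\}$ and $g_{1},\ldots,g_{l}\in F$. Suppose that $\{1,\ldots,l\}$ is partitioned into pairs $\{i,i'\}$ with $g_{i}=g_{i'}$ and $|i-i'|\leq 4$. Then in $R_{F}$ we have
$$\ov{y_{1}^{g_{1}}}\;\ov{y_{2}^{g_{2}}}\cdots\ov{y_{l}^{g_{l}}}=0.$$
\end{prop}
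{\bf Proof}\ \ At least $18$ constant columns of $\cA$ are unchanged in $\cA'$. From these choose two disjoint sets $C^{-}$ and $C^{+}$ of seven columns each. Let $\cB_{i}$ be the array with value $y_{i}^{g_{i}}$ that is obtained by conjugating every entry of $\cA$ or $\cA'$, as appropriate, by $g_{i}$. Let $T_{i}$ be the set of positions strictly between $i$ and its partner $i'$. It has at most seven non-empty subsets. Assign distinct columns to these subsets, taken from $C^{-}$ if $i<i'$ and from $C^{+}$ if $i>i'$. \\ \\
For $t=(t_{1},\ldots,t_{l})\in F^{l}$ and $J\subseteq T_{i}$, let $t_{J}$ be the product of the $t_{j}$ with $j\in J$, in increasing order of $j$. In $\cB_{i}$, for each non-empty $J\subseteq T_{i}$, multiply the column assigned to $J$ on the right by $t_{J}^{-1}$ if $i<i'$ and by $t_{J}$ if $i>i'$. Let $Z_{i}(t)\in F$ be the value of the resulting array. As $w$ is a commutator of weight at least $2$, the maps $Z_{i}$ satisfy the congruence condition of Lemma \ref{fix}. \\ \\
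Consider the tuples $(K_{1},\ldots,K_{l})$ of subgroups of $F$ such that $Z_{i}(K_{1}\times\cdots\times K_{l})\subseteq K_{i}$ for all $i$. The tuple $(F,\ldots,F)$ is one of them, so by taking intersections we obtain a least one. We fix it and put $K=K_{1}\times\cdots\times K_{l}$. By minimality $K_{i}$ is generated by $Z_{i}(K)$. In particular $K_{i}$ contains $Z_{i}(1,\ldots,1)=y_{i}^{g_{i}}$. It therefore suffices to show that
$$P(t_{1},\ldots,t_{l})=\ov{t_{1}}\cdots\ov{t_{l}}$$
vanishes on $K$. \\ \\
Each element of $Z_{i}(K)\cup Z_{i'}(K)$ is the conjugate by $g_{i}$ of the value of an array with entries in $F$ that is obtained from $\cA$ by at most $8$ moves. By Lemma \ref{tangent}(ii), the elements $\ov{x}$ with $x\in Z_{i}(K)\cup Z_{i'}(K)$ generate an additive subgroup $M$ with $M^{2}=0$. As $1+M$ is a group, it contains the images of $K_{i}$ and $K_{i'}$. Hence $P$ is a homomorphism in each variable, and
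\begin{equation}\label{zero}
\ov{x}\,\ov{y}=0\qquad (x,y\in K_{i}\cup K_{i'}).
\end{equation}
It remains to verify the last hypothesis of Lemma \ref{fix}. Let $t\in K$, and put $X=\ov{t_{i'}}$ and $Y=\ov{Z_{i}(t)}$. Let $J$ be a non-empty subset of $T_{i}$, and let $e$ be the constant entry in the column of $\cB_{i}$ that is assigned to $J$. This column of $\cB_{i'}$ also has constant entry $e$, and it is not altered when $Z_{i'}$ is formed, since $C^{-}$ and $C^{+}$ are disjoint. By Lemma \ref{depth}, every generator of $K_{i'}$ commutes with $e$, and therefore so does $X$. By the same lemma $Y$ commutes with $et_{J}$ if $i>i'$, and with $et_{J}^{-1}$ if $i<i'$. Using (\ref{zero}) we get
$$\begin{array}{ll}
Xt_{J}Y=e^{-1}X(et_{J})Y=e^{-1}XY(et_{J})=0 & \mbox{if }i>i', \\[1mm]
Yt_{J}X=Y(et_{J}^{-1})^{-1}Xe=(et_{J}^{-1})^{-1}YXe=0 & \mbox{if }i<i'.
\end{array}$$
For $J=\emptyset$ the same products vanish by (\ref{zero}). Now the ordered product of the $\ov{t_{j}}$ with $j\in T_{i}$ is a sum of terms $\pm t_{J}$ with $J\subseteq T_{i}$. So when $t_{i}$ is replaced by $Z_{i}(t)$, the segment of $P$ between the positions $i$ and $i'$, inclusive, is zero. Lemma \ref{fix} now gives $P=0$. $\Box$

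\begin{lemm}\label{trivial}
If $z'\in\cL_{1}(\cA)$ and $t$ is any conjugate of $z$ in $G$, then $z$ commutes with $(z')^{t}$.
\end{lemm}
{\bf Proof}\ \ Let $t=z^{g}$ and $u=[z,(z')^{t}]$. By (c) it suffices to show that $u$ is a strong left $3$-Engel element. Let $h_{1},h_{2}\in G$. Let $F$ be generated by $F_{0}$, by the element used in the move that gives $z'$, and by $g,h_{1},h_{2}$. Then $F$ is generated by at most $36k-13\leq d-1$ elements. We show that $u$ satisfies the hypothesis of Lemma \ref{crit}. This bounds the classes of $\langle u,u^{h_{1}}\rangle$ and $\langle u,u^{h_{1}},u^{h_{2}}\rangle$ as required. \\ \\
In $R_{F}$ put $A=\ov{z}$, $B=\ov{z'}$ and $T=\ov{t}$. By Lemma \ref{tangent}(ii) we have $A^{2}=AB=BA=B^{2}=T^{2}=0$, and by Proposition \ref{vanish} we have $ATBT=TBTA=BTAT=0$. Put $X=B^{t}=(1-T)B(1+T)$. Then
$$AX=-ATB,\qquad XA=BTA,\qquad X^{2}=AXA=XAX=0.$$
By (\ref{comm2}),
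\begin{equation}\label{U}
\ov{u}=AX-XA=-ATB-BTA.
\end{equation}
In particular $\ov{u}^{2}=0$. We also have $\ov{u}=X-X^{z}$. So every $F$-conjugate of $\ov{u}$ is a difference of two elements of the form $S=\ov{s}$, where $s=y^{f}$ with $y\in\{z,z'\}$ and $f\in F$. By (\ref{U}) it is now enough to prove that
\begin{equation}\label{seven}
A_{1}TA_{2}SA_{3}TA_{4}=0
\end{equation}
for every such $S$ and all $A_{1},A_{2},A_{3},A_{4}\in\{A,B\}$. \\ \\
Apply Proposition \ref{vanish} with the conjugating elements $(s,g,s,1,g,1)$. This gives $A_{1}^{s}TA_{2}^{s}A_{3}TA_{4}=0$. We substitute $A_{i}^{s}=(1-S)A_{i}(1+S)$, cancel the unit $1-S$ on the left and use $A_{2}A_{3}=0$ to get
$$A_{1}(1+S)T(1-S)A_{2}SA_{3}TA_{4}=0.$$
The same proposition, with $(f,1,f,1)$ and with $(f,g,1,f,1,g)$, gives
$$SA_{2}SA_{3}=0\qquad\mbox{and}\qquad STA_{2}SA_{3}T=0.$$
The first of these allows us to delete the factor $1-S$, and the second then allows us to delete the factor $1+S$. What remains is (\ref{seven}). $\Box$ \\ \\
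Everything is now in place for the main theorem.

\begin{theo}\label{main}
Let $n\geq 2$ and $d=36\lceil\log_{2}n\rceil+2$. \\
(1) An $n$-Engel group is locally nilpotent if and only if all its $d$-generator subgroups are nilpotent. \\
(2) If $n$ is a prime power, then a group of exponent dividing $n$ is locally finite if and only if all its $d$-generator subgroups are finite.
\end{theo}
{\bf Proof}\ \ We first finish the proof that no non-trivial group $G$ satisfies (a), (b) and (c). Let $h_{1},h_{2}\in G$ and $F=\langle F_{0},h_{1},h_{2}\rangle$, which is generated by fewer than $d$ elements. Let $t$ be an $F$-conjugate of $z$ and let $v\in V\in\cE(F)$. By Lemma \ref{tangent}(i), $[z,v]$ lies in the subgroup generated by $\cL_{1}(\cA)$. Hence $[z,v]^{t}$ commutes with $z$ by Lemma \ref{trivial}. In additive notation $v(z-1)t(z-1)=0$. Thus $\ov{z}\,t\,\ov{z}=0$ in $R_{F}$. As $\ov{z}^{2}=0$, we get $\ov{z}\;\ov{t}\;\ov{z}=0$. By Lemma \ref{crit}, the groups $\langle z,z^{h_{1}}\rangle$ and $\langle z,z^{h_{1}},z^{h_{2}}\rangle$ have class at most $2$ and $3$ respectively. So $z$ is a non-trivial strong left $3$-Engel element, contrary to (c). \\ \\
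Now let $H$ be a group as in (1) or (2) whose $d$-generator subgroups are nilpotent or finite respectively. In both cases $H$ satisfies (a) and (b), and so does $H/\rho(H)$. This quotient has trivial Hirsch-Plotkin radical, so by (F1) it also satisfies (c). Therefore $H=\rho(H)$. Any two elements of $H$ generate a nilpotent subgroup, so every element is left Engel, and $H$ is locally nilpotent by (F2). In case (2) it follows that $H$ is locally finite. The converse implications are clear. $\Box$

\begin{coro}
Let $n$ and $d$ be as above. \\
(1) The locally nilpotent $n$-Engel groups form a variety that is defined by finitely many laws in $d$ variables. \\
(2) All $n$-Engel groups are locally nilpotent if and only if the free $n$-Engel group of rank $d$ is nilpotent. \\
(3) If $n$ is a prime power, then the free Burnside groups of exponent $n$ and finite rank are all finite if and only if the one of rank $d$ is finite.
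\end{coro}
{\bf Proof}\ \ For (1), let $c_{0}$ be the bound given by (F3) for $d$ generators. Take the $n$-Engel law together with the $d^{\,c_{0}+1}$ laws $[x_{j_{0}},\ldots,x_{j_{c_{0}}}]=1$ in $x_{1},\ldots,x_{d}$, and apply Theorem \ref{main}. Parts (2) and (3) are immediate from that theorem. $\Box$ \\ \\
{\bf Remark}. The size of $n$ matters only in Proposition \ref{family}, where it bounds the number of doublings. We do not know whether $d$ can be replaced by a constant independent of $n$.

\section{The class of the subgroup generated by $r$ conjugates}

We now drop all assumptions on the group and impose a condition only on the conjugates of one element. We again use a commutator of maximal weight. The point is that such a commutator lies in a subgroup generated by just two conjugates, however large its weight is.

\begin{theo}\label{single}
Let $a$ be an element of a group $G$ and let $j\geq 1$. Suppose that any $4j+2$ conjugates of $a$ generate a nilpotent subgroup of class less than $2^{j+1}$. Then $\langle a\rangle^{G}$ is locally nilpotent.
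\end{theo}
{\bf Proof}\ \ As $\langle a,a^{g}\rangle$ is nilpotent for all $g\in G$, the element $a$ is left Engel. By (F2) it suffices to show that $a\in\rho(G)$. Passing to $G/\rho(G)$, we can assume that $HP(G)=1$ and $a\neq 1$, and we look for a contradiction. \\ \\
For $r\leq 4j+2$ let $f(r)$ be the largest class of a subgroup generated by at most $r$ conjugates of $a$. Since $\langle a\rangle^{G}$ is not abelian, $f(2)\geq 2$. As $f(4j+2)<2^{j+1}$, there is some $r\in\{2,6,\ldots,4j-2\}$ with
$$f(r+4)<2f(r).$$
Choose conjugates $a_{1},\ldots,a_{r}$ of $a$ and a non-trivial left normed commutator $z$ of weight $f(r)$ in them. Then $z=[y,b]=(b^{y})^{-1}b$ for some $y\in G$ and some $b\in\{a_{1},\ldots,a_{r}\}$. Given $g,h\in G$, put
$$K=\langle a_{1},\ldots,a_{r},b^{g},b^{yg},b^{h},b^{yh}\rangle.$$
This group contains $L=\langle z,z^{g},z^{h}\rangle$ and has class less than $2f(r)$. So $\gamma_{f(r)}(K)$ is an abelian normal subgroup of $K$, and it contains $z$. Hence the normal closure of $z$ in $L$ is abelian. As $g$ and $h$ were arbitrary, conjugating shows that the same holds for $z^{g}$ and $z^{h}$. Thus $L$ is a product of three abelian normal subgroups, and $\langle z,z^{g}\rangle$ is a product of two. By Fitting's theorem these groups have class at most $3$ and $2$ respectively. So $z$ is a strong left $3$-Engel element, and (F1) gives the contradiction $1\neq z\in HP(G)$. $\Box$ \\ \\
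{\bf Remark}. In the example of \cite{NTT}, any $r$ conjugates of the left $3$-Engel element generate a subgroup of class at most $4r+2$. That element therefore satisfies the hypothesis of Theorem \ref{single} for all large $j$. So in the conclusion of the theorem `locally nilpotent' cannot be strengthened to `nilpotent'.

\end{document}
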